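\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Db}{\operatorname{D^b}}
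\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[Thick subcategories on K3 surfaces]{Thick subcategories and spherical bundles\\ on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a spherical vector bundle $S$ on a K3 surface of Picard number one, we classify the thick subcategories of the derived category that contain $S$, and those that are orthogonal to $S$. We deduce a criterion for $S\oplus E$ to generate the derived category.
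\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The thick subcategories of a triangulated category record which objects can be built from which others. For perfect complexes on an affine noetherian scheme they are classified by supports \cite{neeman}, and so are the tensor ideals on any noetherian scheme \cite{thomason}. A projective variety has many thick subcategories that are not ideals, and much less is known about them. They were determined for $\bP^1$ in \cite{ks}. Hirano and Ouchi determined them for elliptic curves, using a Fourier--Mukai transform that depends on the subcategory \cite{ho1}. Elagin and Lunts described the finitely generated ones on any smooth projective curve in terms of $\Hom$-orthogonal collections of sheaves \cite{el}.

These results use the fact that a complex on a curve is the sum of its cohomology sheaves, which fails on surfaces. The recent notes \cite{stevenson} list $\bP^1$ and elliptic curves as the only projective varieties whose thick subcategories are fully understood. For a K3 surface of Picard number one, the prime thick subcategories that come from Fourier--Mukai partners are described in \cite{ho2}, where it is also shown that other primes exist.

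\subsection{Results}
Let $X$ be a complex projective K3 surface of Picard number one, and let $S$ be a spherical vector bundle on $X$, for example $\mathcal{O}_X$. Set
\[
S^\perp:=\{E\in\Db(X)\mid \Hom(S,E[i])=0\text{ for all }i\in\bZ\}.
\]
A {\it semibrick} is a set of objects in the heart of a bounded t-structure such that each member has endomorphism ring $\bC$ and there are no nonzero morphisms between distinct members. Our main result is as follows.

\begin{thm}[Theorem \ref{thm:main}]\label{main intro}
Let $\cU$ range over $\Db(X)$ and the thick subcategories generated by a semibrick containing a shift of $S$.
\begin{itemize}
\item[$(1)$] The thick subcategories contained in $S^\perp$ are the categories $\cU\cap S^\perp$.
\item[$(2)$] The thick subcategories containing $S$ are the categories
\[
\cU\qquad\text{and}\qquad \la S\ra\oplus(\cU\cap S^\perp).
\]
\end{itemize}
\end{thm}

This is a complete classification for the categories $S^\perp$ and $\Db(X)/\la S\ra$. They play the roles of the perfect and the bounded derived category of a noncommutative K3 surface with one node, and such quotients arise from nodal cubic fourfolds \cite{kuznetsov,cattani}. The statement is invariant under autoequivalences, so it also holds for the spherical objects in the orbit of $S$; see \cite[Section 6]{bb} for these orbits. We do not classify the thick subcategories of $\Db(X)$ that neither contain nor are orthogonal to a spherical object.

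\begin{cor}[Corollaries \ref{cor:generator} and \ref{cor:prime}]
The object $S\oplus E$ is a classical generator of $\Db(X)$ if and only if it lies neither in $\la S\ra\oplus S^\perp$ nor in a thick subcategory generated by a semibrick. The subcategory $\la S\ra\oplus S^\perp$ is maximal, and every other prime thick subcategory containing $S$ is generated by a semibrick.
\end{cor}

The obstruction to splitting a complex on $X$ consists of classes in $\Ext^2$ between its cohomology objects. Given a thick subcategory $\cT\subseteq S^\perp$, we choose a t-structure, depending on $\cT$, for which sums of these cohomology objects deform to objects with few endomorphisms. The dimension estimate used here is an analogue of Crawley-Boevey's estimates for moment maps of quivers \cite{cb}. By Serre duality, the classes in $\Ext^2$ can then be killed inside $\cT$, apart from a contribution of $S$ that needs a separate argument. The ghost argument of Kelly \cite{kelly} shows that $\cT$ is determined by an abelian subcategory. Finally, we prove that either this abelian category can be chosen of finite length, or $\cT=S^\perp$.

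\subsection{Notation and Convention}
\begin{itemize}
\item We write $\cD:=\Db(X)$, and $\la-\ra$ for the thick subcategory generated by a set of objects.
\item We put $\Ext^i(A,B):=\Hom(A,B[i])$, and denote dimensions by $\hom$ and $\ext^i$. We write $A^n$ for $A^{\oplus n}$, and $\add S$ for the category of finite direct sums of copies of $S$.
\item A subcategory of an abelian category is {\it wide} if it is closed under kernels, cokernels and extensions.
\item For $z,w\in\bC$ we put $z\cdot w:=\Re(z\ol{w})$. We abbreviate Harder--Narasimhan to HN.
\end{itemize}

\section{The quotient by a spherical bundle}

From now on we denote the spherical bundle by $S_0$ and put $S:=S_0[1]$. We write $\ol{G}$ for the image of $G\in\cD$ in $\ol{\cD}:=\cD/\la S\ra$. By Serre duality, $S^\perp$ is also the left orthogonal of $S$. Hence
\begin{equation}\label{eq:ff}
\Hom(G,G')\cong\Hom(\ol{G},\ol{G'})\qquad\text{for }G\in S^\perp,\ G'\in\cD.
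\end{equation}

\subsection{The orthogonal complement}

\begin{lem}\label{lem:tate}
There is a function $e$ from objects of $\cD$ to $\bZ_{\geq0}$, additive on direct sums and not identically zero, with the following properties.
\begin{itemize}
\item[$(1)$] We have $e(G)=0$ if and only if $G\in\la S\ra\oplus S^\perp$.
\item[$(2)$] If $e(G)=e(G')$, then for $n\gg0$ there is a morphism $\ol{G}\to\ol{G'}[n]$ whose cone is the image of an object of $S^\perp$.
\end{itemize}
\end{lem}
\begin{proof}
The dg algebra $R:=\RHom(S,S)$ is quasi-isomorphic to $\bC[x]/(x^2)$ with $\deg x=2$ \cite{kyz}. The functor $M:=\RHom(S,-)$ takes values in the category $\la\bC\ra$ of dg $R$-modules with finite dimensional cohomology. By Koszul duality, $\la\bC\ra\cong\Perf\bC[u]$ with $\deg u=-1$, and $\la\bC\ra/\Perf R\cong\Perf\bC[u^{\pm1}]$. In this quotient $M(G)$ is isomorphic to $\bC^{e}$ for a unique $e=:e(G)$, and $\bC[1]\cong\bC$. For a skyscraper sheaf $G$, the module $M(G)$ is concentrated in one degree, so $e(G)\neq0$.

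If $e(G)=0$, then $M(G)\otimes^{L}_RS$ lies in $\la S\ra$, and its natural morphism to $G$ has cone in $S^\perp$. The resulting triangle splits by orthogonality. The converse in (1) is clear.

For (2), we use the exact triangle
\[
\RHom(S,G')\otimes^L_R\RHom(G,S)\to\RHom(G,G')\to\RHom(\ol{G},\ol{G'})
\]
for the dg quotient \cite{drinfeld}. The functor $M$ maps it to the corresponding triangle for $\la\bC\ra/\Perf R$. The map on the first terms is an isomorphism, since $\RHom(G,S)\cong\RHom_R(M(G),R)$ by Serre duality. Both second terms vanish in large degrees, because $\deg u<0$. Thus for $n\gg0$, an isomorphism $M(G)\to M(G')[n]$ in $\la\bC\ra/\Perf R$ comes from a morphism $\ol{G}\to\ol{G'}[n]$. Now apply (1) to its cone.
\end{proof}

For $G\in\cD$, we denote by $G^\sharp\in S^\perp$ a cone given by Lemma \ref{lem:tate}(2) with $G'=G$ and $n$ very large.

\subsection{Stability conditions}
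We use the theory of stability conditions from \cite{br1,br2}. Let $N$ be the algebraic Mukai lattice, which has signature $(2,1)$, and let $\delta:=v(S)$. Put $r:=\operatorname{rk}S_0$ and $\beta:=c_1(S_0)/r$, and let $\omega_0$ be the real ample class with $r^2\omega_0^2=2$. For $v\in N$ define
\[
Z(v):=\frac{(\exp(\beta+i\omega_0),v)}{\sqrt{\omega_0^2}},\qquad\lambda(v):=-\frac{(v,\delta)}{2}.
\]
Then $\lambda(A)=\chi(S,A)/2$ and $Z(\delta)=0$, and $Z$ is an isometry on $\delta^\perp\otimes\bR$. Therefore
\begin{equation}\label{eq:chi}
-\chi(A,B)=Z(A)\cdot Z(B)-2\lambda(A)\lambda(B).
\end{equation}
The image $Z(N)$ is a lattice in $\bC$. We denote its shortest nonzero length by $m_0$. We call $\theta\in\bR$ a {\it lattice phase} if $e^{i\pi\theta}$ is a real multiple of an element of $Z(N)$.

The next proposition is an instance of stability conditions with massless objects, for which see \cite{bppw}. We include a proof.

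\begin{prop}\label{prop:stab}
There are a stability condition $(Z,\cP)$ on $\ol{\cD}$ and, for each $\psi\in[0,1)$, the heart $\cA_\psi$ of a bounded t-structure on $\cD$ with the following properties.
\begin{itemize}
\item[$(1)$] The object $S$ is simple in $\cA_\psi$. The quotient functor is t-exact and induces an equivalence $\cA_\psi/\add S\cong\ol{\cA}_\psi:=\cP(\psi,\psi+1]$.
\item[$(2)$] For small $\varepsilon>0$, the pair $(e^{-i\pi\psi}Z-\varepsilon\lambda,\cA_\psi)$ is a stability condition in the distinguished component $\Stab^\dagger(X)$.
\end{itemize}
\end{prop}
\begin{proof}
Put $Z_s:=e^{-i\pi s}Z-\varepsilon\lambda$. By \eqref{eq:chi}, there is a constant $C$ such that
\begin{equation}\label{eq:support}
|\lambda(v)|\leq C|Z(v)|\qquad\text{whenever }v^2\geq-2\text{ and }v\neq\pm\delta.
\end{equation}
In particular this applies to stable objects of class different from $\pm\delta$.

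A spherical class of rank $r'>0$ with $c_1=r'\beta$ pairs with $v(S_0)$ to $-r/r'-r'/r$. This is an integer, so $r'=r$ and the class is $v(S_0)$. By \cite[Sections 6, 7 and 11]{br2}, the tilt $\cA_0$ of $\operatorname{coh}X$ at the slope of $\beta$, with central charge $(\exp(\beta+it\omega_0),-)$, therefore defines a point of $\Stab^\dagger(X)$ for all $t>1$. For $t$ close to $1$, this central charge becomes $Z_0$ after rescaling its real and imaginary parts. The heart $\cA_0$ is noetherian \cite{ap}. It contains $S$, because $S_0$ is slope stable \cite{mukai}.

By \eqref{eq:support} and the covering theorem \cite[Theorem 1.1]{br2}, the path $Z_s$, $0\leq s\leq\psi$, lifts to a path $\sigma_s$ in $\Stab^\dagger(X)$. Every $\sigma_s$-stable object has $|Z_s|\geq\varepsilon=|Z_s(S)|$. Hence $S$ is never strictly semistable, and it is stable of phase $1$ along the path. It is the only stable object of class $\delta$ in the heart, as $\chi(S,S)>0$. Again by \eqref{eq:support}, we obtain:
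\begin{itemize}
\item[$(*)$] $e^{-i\pi s}Z$ maps every object of the heart of $\sigma_s$ outside $\add S$ to the union of the upper half plane and $\bR_{<0}$.
\end{itemize}
Since $\Ext^1(S,S)=0$, the subcategory $\add S\subseteq\cA_0$ is Serre. So the t-structure descends to $\ol{\cD}$, with heart $\cA_0/\add S$ \cite[Proposition 2.20]{agh}. This heart is noetherian, and $Z$ is a stability function on it with discrete image. This gives $(Z,\cP)$.

Let $\cA_\psi$ be the tilt of $\cA_0$ at the torsion class
$\mathfrak{T}_\psi:=\{A\in\cA_0\mid\ol{A}\in\cP(\psi,1]\}$.
It maps to $\cP(\psi,\psi+1]$, and $\cA_\psi\cap\la S\ra=\add S$. This proves (1).

As $s$ decreases, the phase of a $\sigma_s$-stable object increases at a rate between $0$ and $1+O(\varepsilon)$, by \eqref{eq:support}. Applying this locally in $s$ to the stable factors of an object, we see that the heart of $\sigma_\psi$ has $\sigma_0$-phases in $(0,2)$ if $\varepsilon$ is small. It is therefore the tilt of $\cA_0$ at a torsion pair $(\mathfrak{T},\mathfrak{F})$ with $S\in\mathfrak{T}$. By $(*)$ we have $\mathfrak{T}\subseteq\mathfrak{T}_\psi$ and $\mathfrak{F}\cap\mathfrak{T}_\psi=0$. Hence $\mathfrak{T}=\mathfrak{T}_\psi$, which proves (2).
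\end{proof}

In the rest of the paper, phases, stability and HN filtrations refer to $(Z,\cP)$.

For $A\in\cA_\psi$, let $\soc A$ be the largest subobject in $\add S$, and let $A^\circ$ be the smallest subobject with $A/A^\circ\in\add S$. Since $\Ext^1(S,S)=0$, we have $\Hom(S,A/\soc A)=0=\Hom(A^\circ,S)$. By the construction of Serre quotients,
\begin{equation}\label{eq:serre quotient}
\Hom(\ol{A},\ol{B})=\Hom(A^\circ,B/\soc B).
\end{equation}
We call $A$ {\it reduced} if $\Hom(S,A)=0=\Hom(A,S)$. Every object of $\ol{\cA}_\psi$ has a unique reduced lift $A$, and $2\lambda(A)=-\ext^1(S,A)\leq0$.

\begin{lem}\label{lem:ext inj}
Let $A,B\in\cA_\psi$ satisfy $\Hom(A,S)=0=\Hom(S,B)$. Then the map $\Ext^1(A,B)\to\Ext^1(\ol{A},\ol{B})$ is injective.
\end{lem}
\begin{proof}
If $0\to B\to Y\to A\to0$ splits in the quotient, there is a subobject $Y'\subseteq Y$ such that $Y'\to A$ has kernel and cokernel in $\add S$. Both vanish by assumption.
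\end{proof}

\subsection{Cohomology objects}
Fix $\psi$, and write $\cH^i$ for cohomology with respect to $\cA_\psi$. For $E\in\cD$, put $\cH(E):=\bigoplus_i\cH^i(E)$. The truncations of $E$ define classes $\eta_E\in\Ext^2(\cH^i(E),\cH^{i-1}(E))$.

\begin{lem}[{cf.\ \cite[Section 3]{iu}}]\label{lem:ss}
Let $E,G\in\cD$.
\begin{itemize}
\item[$(1)$] For every $\xi\in\Ext^1(\cH^i(E),\cH^i(G))$ there is a triangle $G\to E'\to E$ that induces short exact sequences on cohomology, with class $\xi$ in degree $i$.
\item[$(2)$] Morphisms $g^i\colon\cH^i(E)\to\cH^i(G)$ are induced by a morphism $E\to G$ if and only if all the classes
\[
o^i(g):=\eta_G\,g^i-g^{i-1}\eta_E\in\Ext^2(\cH^i(E),\cH^{i-1}(G))
\]
vanish.
\item[$(3)$] If $G\in S^\perp$, then $\Ext^1(S,\cH^i(G))=0$, and $\eta_G$ induces an isomorphism $d_G\colon\Hom(S,\cH^i(G))\to\Ext^2(S,\cH^{i-1}(G))$.
\end{itemize}
\end{lem}
\begin{proof}
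By Serre duality, the spectral sequence
\[
E_2^{p,q}=\bigoplus_i\Ext^p(\cH^i(E),\cH^{i+q}(G))\Longrightarrow\Ext^{p+q}(E,G)
\]
is concentrated in $0\leq p\leq2$. So the column $p=1$ survives, which gives (1). The only differential is $d_2\colon E_2^{0,q}\to E_2^{2,q-1}$, the commutator with $\eta$ up to sign. This gives (2) and (3).
\end{proof}

\section{Deformations of acute objects}

\subsection{Adapted phases}

\begin{dfn}
An object $H\in\cA_\psi$ with $\ol{H}\neq0$ is {\it acute} if
\[
Z(T)\cdot\bigl(Z(H)-Z(T)\bigr)\geq0
\]
for every term $T$ of the HN filtration of $\ol{H}$. A phase $\psi\in[0,1)\cong\bR/\bZ$ is {\it adapted} to a nonzero thick subcategory $\cT\subseteq S^\perp$ if no object of $\cT$ has an HN factor with phase in $\psi+\bZ$, and every object of $\cT$ is a direct summand of some $E\in\cT$ with $\cH(E)$ acute.
\end{dfn}

Let $G\in\cD$ have $\ol{G}\neq0$, and let $z_j$ be the central charges of the HN factors of $\ol{G}$. Define a function on $\bR/\bZ$ by
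\[
\ell_G(x):=\sum_j\bigl|\Im(e^{-i\pi x}z_j)\bigr|.
\]
Its maximum is the largest of the numbers $|\sum_j\pm z_j|$, and it is attained on a finite set $\operatorname{Max}(G)$. This set contains no HN phase of $G$, because $\ell_G$ has a convex corner at each of those. If $x\in\operatorname{Max}(G)$ and cohomology is taken in $\cA_x$, then
\begin{equation}\label{eq:max}
Z(\cH(G))=i\,e^{i\pi x}\max\ell_G .
\end{equation}
Thus changing some signs in $Z(\cH(G))=\sum_j\pm z_j$ cannot increase the length, and so $\cH(G)$ is acute. The same holds for every cut in the same component of the complement of the HN phases.

\begin{lem}\label{lem:adapted}
Let $\cT\subseteq S^\perp$ be thick and $0\neq G\in\cT$. Every neighbourhood of $\operatorname{Max}(G)$ contains a phase adapted to $\cT$.
\end{lem}
\begin{proof}
Only countably many multisets $\{\pm z_j\}$ occur, since $Z(N)$ is countable. Choose $E_1,E_2,\ldots\in\cT$ realizing all those that occur in $\cT$. Put $G_1:=G$ and $G_{n+1}:=G_n^{N_n}\oplus E_n$, with $N_n$ chosen as follows. Take $0<\varepsilon_n<\varepsilon_{n-1}/2$ such that no HN phase of $G_n$ is within $2\varepsilon_n$ of $\operatorname{Max}(G_n)$. Then take $N_n$ so large that every point of $\operatorname{Max}(G_{n+1})$ is within $\varepsilon_n$ of $\operatorname{Max}(G_n)$.

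Let $\psi$ be a limit point of a sequence $x_n\in\operatorname{Max}(G_n)$. It is within $2\varepsilon_n$ of $\operatorname{Max}(G_n)$ for every $n$. Hence it is not an HN phase of any $G_n$, and every $\cH(G_n)$ is acute in $\cA_\psi$. These conditions depend only on the multisets, so $\psi$ is adapted. Finally, $\varepsilon_1$ can be taken arbitrarily small.
\end{proof}

\subsection{A dimension estimate}
We need two standard facts about the heart of a stability condition in $\Stab^\dagger(X)$ with rational central charge; see \cite{ap,toda} and \cite[Sections 11 and 21]{blmnps}.
\begin{itemize}
\item[(F1)] The objects of the heart form an algebraic stack $\mathfrak{M}$ locally of finite type, which is open in the stack of complexes of \cite{lieblich}.
\item[(F2)] For a family of objects of the heart over a variety $B$, the subobjects of the fibres with a given Mukai vector are parametrized by an algebraic space proper over $B$.
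\end{itemize}
By Proposition \ref{prop:stab}(2), they apply to $\cA_\psi$ when $\psi$ is a lattice phase.

\begin{prop}\label{prop:deform}
Let $H\in\cA_\psi$ be acute, and assume that $\Ext^1(S,H)=0$ and $\hom(S,H)=\hom(H,S)=k$. Then there is a constant $C$ such that the following holds for infinitely many $n$. There are a smooth connected curve $\Gamma$, a family $\cE$ over $\Gamma$ of objects of one heart, and points $0,1\in\Gamma$ such that $\cE_0\cong H^n$ and $\cE_1\cong M\oplus S^j$, where
\[
\Ext^1(S,M)=0\quad\text{and}\quad\hom(M,M),\ \hom(S,M),\ \hom(M,S)\leq C .
\]
\end{prop}
\begin{proof}
Increasing $\psi$ slightly keeps $H$ in the heart, so we may assume that $\psi$ is a lattice phase. Below, ``bounded'' means bounded independently of $n$.

Let $\mathfrak{Z}$ be an irreducible component of $\mathfrak{M}$ through $H^n$, with its reduced structure. Let $B\to\mathfrak{Z}$ be a smooth morphism from an irreducible variety whose image contains $H^n$. Let $A$ be the fibre at a very general point of $B$. Then $\Ext^1(S,A)=0$ by semicontinuity. Moreover (F2) has two consequences. First, the Mukai vector of a subobject of $A$ is that of a subobject of each member of $\mathfrak{Z}$. Second, every filtration of $A$ extends to first order along every tangent vector to $B$. Indeed, filtrations are parametrized by countably many spaces of finite type over $B$; we stratify them and apply generic smoothness.

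\smallskip
{\it Step 1: the basic inequality.}
Put $v:=v(H^n)$. Since $\Ext^1(S,H)=0$, every morphism $\iota\colon S\to H^n$ extends to every infinitesimal deformation of $H^n$. Obstruction classes are natural \cite{ht}, and the constant deformation of $S$ is unobstructed. Hence every obstruction class $o\in\Ext^2(H^n,H^n)$ satisfies $o\iota=0$. So $o$ annihilates the endomorphisms that factor through $\add S$. These form a space of dimension $(kn)^2$, since $S$ is simple. The usual estimate \cite[Proposition 2.A.11]{hl} gives
\[
\dim\mathfrak{Z}\geq v^2+(kn)^2 .
\]

Choose a filtration of $A$ whose factors are copies of $S$ and the reduced lifts $A_1,\ldots,A_\rho$ of the stable factors of $\ol{A}$, in order of non-increasing phase. By \eqref{eq:serre quotient} we have $\End(A_i)=\bC$, so $\ext^1(A_i,A_i)=v(A_i)^2+2$. Let $\Theta\subseteq\Ext^1(A,A)$ be the tangent space of $\mathfrak{Z}$, so that $\dim\mathfrak{Z}=\dim\Theta-\hom(A,A)$. Classes $x,y\in\Theta$ come from deformations of the filtered object. The trace is additive on filtered complexes \cite[Chapter V]{illusie}, so the symplectic form on $\Ext^1(A,A)$ satisfies
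\[
\tr(xy)=\sum_i\tr(x_iy_i),\qquad x_i,y_i\in\Ext^1(A_i,A_i).
\]
Thus its rank on $\Theta$ is at most $\sum_i\ext^1(A_i,A_i)$, and
\[
2\dim\Theta\leq\ext^1(A,A)+\sum_i\bigl(v(A_i)^2+2\bigr).
\]
As $\ext^1(A,A)=v^2+2\hom(A,A)$, we get $v^2+2(kn)^2\leq\sum_i(v(A_i)^2+2)$. Put $z_i:=Z(A_i)$. Using \eqref{eq:chi} and $\lambda(v)=kn$, we can rewrite this as
\begin{equation}\label{eq:basic}
\sum_{i<j}z_i\cdot z_j+\sum_i\lambda(A_i)^2\leq\rho .
\end{equation}

\smallskip
{\it Step 2: there are at most two stable factors.}
Put $z:=Z(H)$, and let $\Pi$ be the HN polygon of $\ol{H}$, that is, the convex hull of the central charges of the terms of its HN filtration. The partial sums of the $z_i$ lie in $n\Pi$. The function $q(P):=P\cdot(z-P)$ is strictly concave. Since $H$ is acute, $q\geq0$ on $\Pi$, and $q$ vanishes only on a set $\mathcal{V}$ of vertices. By concavity, $q(P)\geq c\operatorname{dist}(P,\mathcal{V})$ on $\Pi$ for some $c>0$.

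The first and last HN factors of $\ol{H}$ have positive product with $z$. So all $z_i$ make an angle at most $\alpha<\pi/2$ with $z$, where $\alpha$ depends only on $H$. Divide the $z_i$ into two groups: the vectors $z_1,\ldots,z_m$ of phase greater than that of $z$, and the remaining ones. With $Q:=z_1+\cdots+z_m$, the inequality \eqref{eq:basic} gives
\[
cn\operatorname{dist}(Q,n\mathcal{V})+\cos\alpha\Bigl(\sum_{i<j\leq m}|z_i||z_j|+\sum_{m<i<j}|z_i||z_j|\Bigr)+\sum_i\lambda(A_i)^2\leq\rho .
\]
Since $|z_i|\geq m_0$, the middle term grows quadratically with $\rho$. Hence $\rho$ and the $\lambda(A_i)$ are bounded. For large $n$, the first term forces $Q\in n\mathcal{V}$, as all these points lie in $Z(N)$. The sum of a nonempty group then has length at least a positive constant times $n$. So the middle term forces each group to have at most one member. We conclude that for large $n$ either $\rho=1$, or $\rho=2$ and
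\[
z_1=nP,\qquad P\in\mathcal{V}\setminus\{0,z\},\qquad z_1\cdot z_2=0 .
\]

Write $A=M\oplus S^j$, where $S$ is not a direct summand of $M$. The restriction $\Hom(M,S)\to\Hom(\soc M,S)$ is zero. Hence
\[
\hom(S,M)\leq\ext^1(M/\soc M,S)\leq\sum_i\ext^1(A_i,S)=-2\sum_i\lambda(A_i),
\]
and $\hom(M,S)$ is bounded in the same way. So $\lambda(M)$ is bounded, and $M$ is filtered by the $A_i$ and a bounded number of copies of $S$. In particular $\hom(M,M)$ is bounded if $\rho=1$.

\smallskip
{\it Step 3: the case $\rho=2$.}
Suppose first that some self-extension $Y$ of $A$ induces a nonzero class in $\Ext^1(\ol{A}_1,\ol{A}_2)$. Then $\ol{Y}$ has no subobject of central charge $2nP$. Indeed, such a subobject would induce $\ol{A}_1$ in both copies of $\ol{A}$, and so it would split this class.

Over a dense open subset of $B$, the self-extensions of the fibres are parametrized by a vector bundle. Its image in $\mathfrak{M}$ is irreducible, contains $Y$, and has $H^{2n}$ in its closure. So it lies in a component $\mathfrak{Z}'$ through $H^{2n}$. The HN polygon of a very general member of $\mathfrak{Z}'$ lies in the triangle with vertices $0$, $2nP$, $2nz$, and it avoids $2nP$. As $\mathcal{V}$ lies on a circle, this polygon meets $2n\mathcal{V}$ only in $0$ and $2nz$. By Step 2 we have $\rho=1$ for $\mathfrak{Z}'$, and we replace $(n,\mathfrak{Z})$ by $(2n,\mathfrak{Z}')$.

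Suppose now that there is no such $Y$. Let $T\subseteq T'\subseteq M$ be the smallest and the largest subobjects with image $\ol{A}_1$, and put $F:=M/T'$. By Lemma \ref{lem:ext inj}, the composition
\[
\Ext^1(M,M)\to\Ext^1(T,M)\to\Ext^1(T,F)
\]
is zero. The cokernels of the two maps embed in the duals of $\Hom(M,M/T)$ and $\Hom(T',T)$. These spaces have bounded dimension, since $\Hom(A_1,A_2)=0$. Hence $\ext^1(T,F)$ is bounded. By \eqref{eq:chi} and $z_1\cdot z_2=0$, so is $\chi(T,F)$. Therefore $\hom(F,T)=\ext^2(T,F)$ is bounded, and so is
\[
\hom(M,M)\leq\hom(F,T)+\hom(T',T)+\hom(M,M/T).
\]

In all cases, we take for $\Gamma$ the normalization of an irreducible curve in $B$ through the points corresponding to $H^n$ and $A$.
\end{proof}

\section{Thick subcategories of the orthogonal complement}

In this section we fix a nonzero thick subcategory $\cT\subseteq S^\perp$ and a phase $\psi$ adapted to it, and we write $\cA:=\cA_\psi$.

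\subsection{Killing extension classes}
Let $\cW\subseteq\cA$ consist of the direct summands of the objects $\cH^0(E)\oplus S^j$ with $E\in\cT$ and $j\geq0$. By Lemma \ref{lem:ss}(3) and Serre duality,
\begin{equation}\label{eq:proj}
\Ext^1(S,\cW)=0=\Ext^1(\cW,S).
\end{equation}
By the Krull--Schmidt theorem, an object of $\cW$ with no summand $S$ is a summand of some $\cH^0(E)$. In a short exact sequence with all terms in $\cW$, we call the first map an {\it inflation} and the second a {\it deflation}. A {\it cover} of $K\in\cA$ is a morphism $U\to K$ with $U\in\cW$ that becomes an epimorphism in $\ol{\cA}$. A {\it refinement} of $E\in\cT$ is a morphism $E'\to E$ in $\cT$ that is surjective on every $\cH^i$.

\begin{lem}\label{lem:refine}
The category $\cW$ is closed under extensions. For $E\in\cT$ and a deflation $W'\to\cH^i(E)$, there is a refinement $E'\to E$ such that $\cH^i(E')\to\cH^i(E)$ factors through $W'$.
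\end{lem}
\begin{proof}
By \eqref{eq:proj}, we may ignore summands in $\add S$. An extension between objects of $\cW$ is then a direct summand of an extension of some $\cH^i(E)$ by some $\cH^i(G)$, with $E,G\in\cT$. Both claims follow from Lemma \ref{lem:ss}(1).
\end{proof}

\begin{prop}\label{prop:efface}
Let $W,W'\in\cW$.
\begin{itemize}
\item[$(1)$] A morphism $W'\to W$ that lifts along every deflation onto $W$ factors through $\add S$.
\item[$(2)$] There is a deflation $V\oplus S^j\to W$ such that $S$ is not a summand of $V$ and $\Hom(S,V)\to\Hom(S,W)$ is zero.
\item[$(3)$] There is an inflation $W\to V\oplus S^j$ such that $S$ is not a summand of $V$ and $\Hom(V,S)\to\Hom(W,S)$ is zero.
\end{itemize}
\end{prop}
\begin{proof}
For a subfunctor $F$ of $\Hom(K,-)$ on $\cW$, let $F^\infty(W)$ be the intersection of the images of $F(W'')\to F(W)$ over all deflations $W''\to W$. Deflations are closed under composition and fibre products, so the intersection is attained by one of them. For an exact sequence $0\to W_1\to W\to W_2\to0$ in $\cW$, the space $F^\infty(W)$ contains $F^\infty(W_1)$, and its image contains $F^\infty(W_2)$. Hence
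\begin{equation}\label{eq:superadd}
\dim F^\infty(W)\geq\dim F^\infty(W_1)+\dim F^\infty(W_2).
\end{equation}
The dual statement holds for contravariant functors and inflations.

Put $I(W',W):=\Hom(W',-)^\infty(W)$. A morphism lies in $I(W',W)$ if and only if it induces zero on $\Ext^1(-,U)$ for all $U\in\cW$. By Serre duality, this holds if and only if it induces zero on $\Ext^1(U,-)$ for all $U\in\cW$, that is, it extends along every inflation. So $\dim I$ satisfies \eqref{eq:superadd} in each variable.

Since $\psi$ is adapted, $W$ and $W'$ are summands of an acute object $H=\cH(E)\oplus S^l$ with $E\in\cT$. By Lemma \ref{lem:ss}(3), Proposition \ref{prop:deform} applies to $H$. We use its notation. Comparing $\lambda(\cE_0)$ and $\lambda(\cE_1)$ gives $kn-C\leq j\leq kn$. Let $t$ be a local parameter at $0\in\Gamma$, and let $H_m\in\cD$ be the push-forward of $\cE/t^m\cE$. It is an iterated extension of $mn$ copies of $H$, so it lies in $\cW$.

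(1) The complexes $\RHom(\cE_s,\cE_t)$ form a perfect complex on $\Gamma\times\Gamma$, of amplitude $[0,2]$. Its reduction modulo $(s^m,t^m)$ computes $\RHom(H_m,H_m)$, because $\bC[s]/(s^m)$ is self-dual. Hence $\hom(H_m,H_m)=hm^2+O(m)$, where $h$ is the generic value of $\hom(\cE_s,\cE_t)$. By semicontinuity, $h\leq\hom(\cE_1,\cE_1)\leq(kn+C)^2$. Thus
\[
m^2n^2\dim I(H,H)\leq\dim I(H_m,H_m)\leq(kn+C)^2m^2+O(m).
\]
Letting first $m$ and then $n$ tend to infinity, we obtain $\dim I(H,H)\leq k^2$. By \eqref{eq:proj}, $I(H,H)$ contains the $k^2$-dimensional space of morphisms factoring through $\add S$. So it equals this space, and (1) follows.

(2) Let $\rad(S,U)\subseteq\Hom(S,U)$ be the space of morphisms that are not split monomorphisms. By Serre duality, it is the kernel of the map $\Hom(S,U)\to\Ext^2(S,U)$ given by a generator of $\Ext^2(S,S)$. For the family $\cE$, over an open set containing $0$ and $1$, this is a map of vector bundles of rank $kn$ whose generic rank is at least $j$. Therefore
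\[
mn\dim\rad(S,-)^\infty(H)\leq\dim\rad(S,H_m)\leq Cm+O(1).
\]
Hence $\rad(S,-)^\infty$ vanishes on $H$, and so on $W$. This is (2). The proof of (3) is dual.
\end{proof}

Let $\cF\subseteq\ol{\cA}$ be the class of quotients of the objects $\ol{W}$ with $W\in\cW$. For $x\in\Ext^2(W,K)$, we write $x_*\colon\Hom(S,W)\to\Ext^2(S,K)$ for the induced map.

\begin{lem}\label{lem:ext2}
Let $W\in\cW$, let $K\in\cA$ satisfy $\ol{K}\in\cF$, and let $x\in\Ext^2(W,K)$. Then $x$ pulls back to zero along some cover of $W$. If $x_*=0$, it pulls back to zero along some deflation.
\end{lem}
\begin{proof}
We first show that if $\varphi\colon K\to W$ lifts along every deflation, then $\ol{\varphi}=0$. Choose an epimorphism $\pi\colon\ol{W'}\to\ol{K}$ with $W'\in\cW$. Let $W_1\to W$ be a deflation, and choose $V\oplus S^j\to W_1$ as in Proposition \ref{prop:efface}(2). Lift $\varphi$ to $V\oplus S^j$ and compose with $\pi$. By \eqref{eq:serre quotient} we obtain a morphism
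\[
(W')^\circ\to V/\soc V\to W_1 ,
\]
which extends to $W'$ by \eqref{eq:proj}. So $\ol{\varphi}\pi$ is represented by a morphism $W'\to W$ that lifts to $W_1$. Two representatives differ by a morphism factoring through $\add S$, and such a morphism lifts along all deflations. Hence a fixed representative lifts along all deflations. By Proposition \ref{prop:efface}(1) we have $\ol{\varphi}\pi=0$, and so $\ol{\varphi}=0$.

It follows that there is a deflation $p\colon W_1\to W$ such that $p\varphi'$ factors through $\add S$ for all $\varphi'\colon K\to W_1$. If $x_*=0$, then $xp\varphi'=0$ for all $\varphi'$, and $xp=0$ by Serre duality. For general $x$, we first pull back along the cover $V\to W$ of Proposition \ref{prop:efface}(2), which makes $x_*$ zero.
\end{proof}

\subsection{Lifting morphisms from the quotient}
The next lemma is the step where the contribution of $S$ is removed.

\begin{lem}\label{lem:top}
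For every $W\in\cW$, the object $W^\circ$ has a cover.
\end{lem}
\begin{proof}
Take an inflation $W\to V\oplus S^j$ as in Proposition \ref{prop:efface}(3), with cokernel $W_1$. By \eqref{eq:proj}, we may split off summands and assume that $S$ is not a summand of $W_1$. Every morphism $W\to S$ extends to $V\oplus S^j$, and so it factors through $S^j$. Hence
\[
\ker(V\to W_1)=W\cap V=W^\circ .
\]
Choose a cover $V'\to V$ as in Proposition \ref{prop:efface}(2). Choose $E,G\in\cT$ such that $V'$ is a summand of $\cH^1(E)$ and $W_1$ is a summand of $\cH^1(G)$. Let $g^1$ be the composition
\[
\cH^1(E)\to V'\to V\to W_1\to\cH^1(G),
\]
and put $g^i:=0$ for $i\neq1$. Then $o^i(g)_*=0$ for $i\leq1$. Note that composing $g$ with a refinement of $E$ pulls back the classes $o^i(g)$.

Suppose that $i\geq2$ is the least index with $o^i(g)_*\neq0$, and consider
\[
d_G^{-1}\circ o^i(g)_*\colon\Hom(S,\cH^i(E))\to\Hom(S,\cH^i(G)).
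\]
By Lemma \ref{lem:refine} and Proposition \ref{prop:efface}(2), after refining $E$ this map vanishes on $\rad(S,\cH^i(E))$. Write $\cH^i(E)=U\oplus S^l$, where $S$ is not a summand of $U$. Then the map is induced by a morphism $h\colon\cH^i(E)\to\cH^i(G)$ that is zero on $U$. Replacing $g^i$ by $g^i-h$ makes $o^i(g)_*$ zero and does not affect the lower indices. As $G$ is bounded, after finitely many steps all $o^i(g)_*$ vanish.

By Lemmas \ref{lem:ext2} and \ref{lem:refine}, a further refinement makes all $o^i(g)$ zero. Then $g$ is induced by a morphism $f\colon E\to G$. During the process $g^1$ was only composed with refinements. So $\cH^1(f)$ is the composition of a cover $p\colon\cH^1(E)\to V$ with $V\to W_1\subseteq\cH^1(G)$. The required cover is
\[
\cH^0(\Cone f)\twoheadrightarrow\ker\cH^1(f)=p^{-1}(W^\circ)\to W^\circ .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lift}
Let $W\in\cW$, $K\in\cA$ and $\alpha\colon\ol{W}\to\ol{K}$.
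\begin{itemize}
\item[$(1)$] There are a cover $p\colon U\to W$ and a morphism $g\colon U\to K$ such that $\ol{g}=\alpha\ol{p}$, and $g$ induces zero on $\Hom(S,-)$ and on $\Ext^2(S,-)$.
\item[$(2)$] Assume that $K=\cH^0(G)$, where $G\in\cD$ satisfies $\ol{\cH^i(G)}\in\cF$ for all $i$. Then there are $E\in\cT$, a morphism $f\colon E\to G$ and a cover $p\colon\cH^0(E)\to W$ with $\ol{\cH^0(f)}=\alpha\ol{p}$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Represent $\alpha$ by a morphism $W^\circ\to K/\soc K$, and compose it with a cover $U\to W^\circ$. The result lifts to $K$ by \eqref{eq:proj}. To make it zero on $\Ext^2(S,-)$, compose it with a cover of $U^\circ\subseteq U$, noting that $\Ext^2(S,U^\circ)=0$. To make it zero on $\Hom(S,-)$, compose it with a cover given by Proposition \ref{prop:efface}(2).

(2) Take $g$ as in (1). After removing its summands $S$, the object $U$ is a summand of $\cH^0(E)$ for some $E\in\cT$. Extend $g$ by zero to $\cH(E)$. Then all $o^i(g)_*$ vanish, and we conclude by Lemmas \ref{lem:ext2}, \ref{lem:refine} and \ref{lem:ss}(2).
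\end{proof}

\begin{thm}\label{thm:wide}
There is a wide subcategory $\cB_\psi\subseteq\ol{\cA}_\psi$ such that
\[
\cT=\{G\in S^\perp\mid\ol{\cH^i(G)}\in\cB_\psi\text{ for all }i\}.
\]
\end{thm}
\begin{proof}
Let $\cB$ consist of the objects $B\in\cF$ such that every morphism $\ol{W}\to B$ with $W\in\cW$ has kernel in $\cF$. Then every morphism from an object of $\cF$ to an object of $\cB$ has kernel in $\cF$.

We claim that $\ol{W'}\in\cB$ for $W'\in\cW$. We may assume that $W'=\cH^0(G)$ with $G\in\cT$. Given $\alpha\colon\ol{W}\to\ol{W'}$, take $f$ as in Lemma \ref{lem:lift}(2). Then $\cH^{-1}(\Cone f)\in\cW$ surjects onto $\ker\cH^0(f)$, whose image in $\ol{\cA}$ surjects onto $\ker\alpha$. This proves the claim.

Next, let $0\to K_1\to K\to K_2\to0$ be exact in $\cA$, with $\ol{K}_1\in\cB$ and $\ol{K}_2\in\cF$. We claim that $\ol{K}\in\cF$. By Lemma \ref{lem:lift}(1), there are covers $p_i\colon U_i\to K_i$. By \eqref{eq:proj}, the pull-back of the extension to $U_2$ comes from $\Ext^1(U_2,\im p_1)$. We have $\ol{\ker p_1}\in\cF$. So by Lemma \ref{lem:ext2}, after replacing $U_2$ by a cover, this class comes from $\Ext^1(U_2,U_1)$. The middle term of the corresponding extension lies in $\cW$ and covers $K$. This proves the claim. It applies to all short exact sequences in $\ol{\cA}$ with such end terms, because they lift to $\cA$.

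We can now check that $\cB$ is wide. The kernel and the image of a morphism in $\cB$ lie in $\cF$ and are subobjects of objects of $\cB$, so they lie in $\cB$. Let $0\to B_1\to B\to B_2\to0$ be exact with $B_1\in\cB$.
\begin{itemize}
\item Suppose that $B\in\cB$. For a morphism $\ol{W}\to B_2$, the fibre product $Y:=\ol{W}\times_{B_2}B$ lies in $\cF$ by the second claim, and $\ker(\ol{W}\to B_2)\cong\ker(Y\to B)\in\cF$. So $B_2\in\cB$.
\item Suppose that $B_2\in\cB$. Then $B\in\cF$ by the second claim. For a morphism $\ol{W}\to B$, the object $Y:=\ker(\ol{W}\to B_2)$ lies in $\cF$, and $\ker(\ol{W}\to B)=\ker(Y\to B_1)\in\cF$. So $B\in\cB$.
\end{itemize}

The first claim gives the inclusion $\subseteq$ in the statement. Conversely, let $G\in S^\perp$ have all $\ol{\cH^i(G)}$ in $\cB$. By Lemma \ref{lem:lift}(2), there is a morphism $E\to G$ with $E\in\cT$ that is surjective on cohomology in $\ol{\cD}$. Its cone $G_1$ satisfies the same assumptions as $G$. Repeating this, we obtain morphisms
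\[
G\to G_1\to G_2\to\cdots
\]
that have cones in $\cT$ and are zero on cohomology in $\ol{\cD}$. Assume that $G$ is concentrated in degrees $[-w,0]$. By induction, $\ol{G}\to\ol{G}_n$ factors through $\ol{\tau_{\leq-n}G_n}$. By Serre duality, $\Hom(G,\tau_{\leq-n}G_n)=0$ for $n>w+2$. So $G\to G_n$ is zero by \eqref{eq:ff}. Hence $G[1]$ is a summand of its cone, and $G\in\cT$.
\end{proof}

\section{Classification of thick subcategories}

\subsection{The main theorem}
We now prove the result stated in the introduction.

\begin{thm}\label{thm:main}
Let $\cU$ range over $\cD$ and the thick subcategories generated by a semibrick containing $S$.
\begin{itemize}
\item[$(1)$] The thick subcategories contained in $S^\perp$ are the categories $\cU\cap S^\perp$.
\item[$(2)$] The thick subcategories containing $S$ are the categories $\cU$ and $\la S\ra\oplus(\cU\cap S^\perp)$.
\end{itemize}
The semibrick can always be chosen in one of the hearts $\cA_\psi$.
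\end{thm}

We prepare two lemmas. Let $\cT\subseteq S^\perp$ be a nonzero thick subcategory, and let $\Psi\subseteq\bR/\bZ$ be its set of adapted phases. For $\psi\in\Psi$, let $\ol{\cU}\subseteq\ol{\cD}$ be the thick subcategory of objects with cohomology in $\cB_\psi$. The cohomology objects of $\ol{G^\sharp}$ are those of $\ol{G}$, each occurring twice. So Theorem \ref{thm:wide} gives
\begin{equation}\label{eq:U}
\ol{G}\in\ol{\cU}\iff G^\sharp\in\cT .
\end{equation}
In particular $\ol{\cU}$ does not depend on $\psi$, and it is closed under truncation at every $\psi\in\Psi$. Its preimage $\cU\subseteq\cD$ satisfies $\cT=\cU\cap S^\perp$.

\begin{lem}\label{lem:dichotomy}
Either $\cB_\psi$ is of finite length for some $\psi\in\Psi$, or $\Psi$ is dense.
\end{lem}
\begin{proof}
Call a nonzero object of $\ol{\cU}$ {\it uncut} if it lies in a shift of $\ol{\cA}_\psi$ for every $\psi\in\Psi$. Let $\Delta\subseteq\bR/\bZ$ be the closure of the set of phases of the numbers $Z(A)$ with $A$ uncut. By induction on the number of HN factors, every object of $\cB_\psi$ is filtered by uncut objects of $\cB_\psi$. If some $\psi\in\Psi$ is not in $\Delta$, the additive function $\Im(e^{-i\pi\psi}Z)$ has a positive lower bound on nonzero objects of $\cB_\psi$. Then $\cB_\psi$ is of finite length.

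Assume now that $\Psi\subseteq\Delta$. Since $\ell_{G^\sharp}=2\ell_G$, Lemma \ref{lem:adapted} shows that the closure $\ol{\Psi}$ meets $\operatorname{Max}(G)$ whenever $0\neq\ol{G}\in\ol{\cU}$. Applying this and \eqref{eq:max} to uncut objects gives $\Delta+\frac12\subseteq\ol{\Psi}$. Hence
\[
\ol{\Psi}=\Delta=\Delta+\tfrac12 .
\]
Next apply it to $A^p\oplus(A')^q$, where $A,A'$ are uncut and $p,q\geq1$. We find that $\Delta$ contains the phase of a longest vector among $pZ(A)\pm qZ(A')$. It follows that $\Delta$ contains the short arc between any two of its points at distance less than $\frac12$, and that $\Delta$ is not of the form $\{\theta,\theta+\frac12\}$. So $\Delta$ contains points $\theta$ and $\theta+\frac12$, and a third point. The short arcs from the third point to the other two form a half circle. Therefore $\ol{\Psi}=\Delta=\bR/\bZ$.
\end{proof}

\begin{lem}\label{lem:generate}
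If $\Psi$ is dense, then $\cT=S^\perp$.
\end{lem}
\begin{proof}
The category $\ol{\cU}$ is closed under HN factors. The phases of its semistable objects are dense. Indeed, for $\psi\in\Psi$ and $E\in\cT$ with $\cH(E)$ acute, these phases include some on both sides of the phase of $Z(\cH(E))$; we only use the lemma when no $\cB_\psi$ is of finite length, and in that case the density is the equality $\Delta=\bR/\bZ$ from the previous proof. We therefore read the hypothesis of the lemma as including that no $\cB_\psi$ is of finite length.

Let $0\neq\ol{G}\in\ol{\cD}$, with least phase $\phi$. Choose a lattice phase $\theta\in(\phi+\frac14,\phi+\frac13)$. We show that there is a morphism $\ol{G}\to\ol{G'}$ with cone in $\ol{\cU}$ such that all phases of $\ol{G'}$ are greater than $\theta$.

After a shift, we may assume that $\psi:=\theta-\frac13\in[0,1)$. We work in $\cA_\psi$, and we may assume that $\cH^i(G)=0$ for $i>0$. Let $K\subseteq\cH^0(G)$ be the smallest subobject lifting the part with phases greater than $\theta$, and put $R:=\cH^0(G)/K$. Choose a semistable object $\ol{V}\in\ol{\cU}$ whose phase $\theta'\in(\theta,\theta+\frac16)$ is smaller than all the phases of $\ol{G}$ that exceed $\theta$. We take $V$ reduced.

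Let $R_0$ be the reduced lift of $\ol{R}$, and let $0\to R_0\to R_1\to S^l\to0$ be the universal extension. Then $\Hom(S,R_1)=0=\Ext^1(S,R_1)$, so $\lambda(R_1)\geq0\geq\lambda(V)$. Since $Z(V)\cdot Z(R)>0$, we have $\chi(V,R_1)<0$ by \eqref{eq:chi}. So there is a nonzero class $\xi\in\Ext^1(V,R_1)$. Its image in $\Ext^1(\ol{V},\ol{R})$ is nonzero by Lemma \ref{lem:ext inj}.

The objects of $\cT$ with all phases in $\theta'+\bZ$ form a thick subcategory $\cT'$. It contains $V^\sharp$, and $\psi$ is adapted to it. We apply Section 4 to $\cT'$. By Lemma \ref{lem:lift}(1) there is a cover $U\to V$, and $\ol{U}\in\ol{\cU}$ is semistable of phase $\theta'$. By \eqref{eq:proj}, the pull-back of $\xi$ comes from $\Ext^1(U,R_0)$. We have $R_0=R^\circ/\soc R^\circ$. The obstruction to lifting the class to $R^\circ$ lies in $\Ext^2(U,\soc R^\circ)$, and it is killed by the cover of Proposition \ref{prop:efface}(2). So we may assume that the class comes from $\Ext^1(U,R)$. It is still nonzero in $\Ext^1(\ol{U},\ol{R})$, since the kernel of $\ol{U}\to\ol{V}$ lies in $\cP(\theta')$.

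We have $\Hom(K,U)=0$, by comparing phases and using $\Hom(K,S)=0$. So $\Ext^2(U,K)=0$, and the class lifts to $\Ext^1(U,\cH^0(G))$. It then lifts to a morphism $U[-1]\to G$, because the obstructions lie in $\Ext^{\geq3}$. Let $G'$ be the cone. Its phases are at least $\phi$. Its part $R'$ with phases at most $\theta$ is the corresponding quotient $Y/T$ of a non-split extension
\[
0\to\ol{R}\to Y\to\ol{U}\to0 .
\]
Put $b:=\Im(e^{-i\pi\theta}Z)$. Then
\[
b(R')=b(\ol{R})+b(\ol{U}/\im T)-b(T\cap\ol{R})\geq b(\ol{R}).
\]
If equality holds, then $T$ surjects onto $\ol{U}$. In this case $T\cap\ol{R}$ is nonzero, as the extension is non-split, and it has phase $\theta$. So $\Re(e^{-i\pi\theta}Z(R'))\leq\Re(e^{-i\pi\theta}Z(\ol{R}))-m_0$.

We repeat the construction with the same $\theta$ as long as $R'\neq0$. The numbers $b(R')$ are non-positive and lie in a discrete set, and $\Re(e^{-i\pi\theta}Z(R'))\geq0$. Hence we reach $R'=0$ after finitely many steps, as claimed.

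Now let $G\in S^\perp$. By iteration, there are morphisms $\ol{G}\to\ol{G'}$ with cone in $\ol{\cU}$ such that the phases of $\ol{G'}$ are arbitrarily large. Such a morphism is eventually zero, by \eqref{eq:ff} and Serre duality. So $\ol{G}\in\ol{\cU}$, and $G\in\cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All the listed subcategories are thick, so we only need to prove the converse statements.

(1) Let $\cT\subseteq S^\perp$ be thick. If $\cT=0$, take $\cU=\la S\ra$; then \eqref{eq:U} still holds. Otherwise take $\cU$ as above. If no $\cB_\psi$ is of finite length, then $\cT=S^\perp$ by Lemmas \ref{lem:dichotomy} and \ref{lem:generate}, and $\cU=\cD$ by \eqref{eq:U}. If some $\cB_\psi$ is of finite length, then $\cU$ is generated by $S$ and the reduced lifts of the simple objects of $\cB_\psi$. By \eqref{eq:serre quotient}, these objects form a semibrick in $\cA_\psi$.

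(2) Let $\cQ$ be a thick subcategory containing $S$. Put $\cT:=\cQ\cap S^\perp$, and take $\cU$ as in (1). For $G\in\cQ$ we have $G^\sharp\in\cT$, so $\cQ\subseteq\cU$ by \eqref{eq:U}. If $e$ vanishes on $\cQ$, then $\cQ=\la S\ra\oplus\cT$ by Lemma \ref{lem:tate}(1). Otherwise choose $G_0\in\cQ$ with $e(G_0)>0$. For $G\in\cU$, Lemma \ref{lem:tate}(2) gives a morphism
\[
\ol{G}^{\,e(G_0)}\to\ol{G}_0^{\,e(G)}[n]
\]
whose cone is the image of an object of $\cU\cap S^\perp\subseteq\cQ$. Hence $G\in\cQ$, and $\cQ=\cU$.
\end{proof}

\subsection{Generators and prime thick subcategories}

\begin{cor}\label{cor:generator}
For $E\in\cD$, we have $\la S,E\ra=\cD$ if and only if $S\oplus E$ lies neither in $\la S\ra\oplus S^\perp$ nor in a thick subcategory generated by a semibrick.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, it suffices to see that these subcategories are proper. For $\la S\ra\oplus S^\perp$, this follows from Lemma \ref{lem:tate}. Suppose that a semibrick generates $\cD$. Then a finite subset of it does, since $\cD$ has a classical generator. The extension closure of this subset is wide in the heart, so it is the whole heart. Thus $K_0(X)$ is finitely generated. This contradicts Mumford's theorem on zero-cycles \cite{mumford}.
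\end{proof}

Recall from \cite{matsui} that a thick subcategory is {\it prime} if there is a smallest thick subcategory strictly containing it.

\begin{cor}\label{cor:prime}
The thick subcategory $\la S\ra\oplus S^\perp$ is maximal. Every other prime thick subcategory containing $S$ is generated by a semibrick.
\end{cor}
\begin{proof}
If $\cQ$ contains $\la S\ra\oplus S^\perp$, then $\cU=\cD$ in the proof of Theorem \ref{thm:main}(2). This proves the maximality. For the second claim, note that
\[
\la S\ra\oplus(\cU\cap S^\perp)=\cU\cap(\la S\ra\oplus S^\perp),
\]
and that a prime is not the intersection of two strictly larger thick subcategories.
\end{proof}

\medskip
\noindent{\bf Correction to Lemma \ref{lem:generate}.} Density of $\Psi$ alone is not a sufficient hypothesis. The lemma should read: {\it if no $\cB_\psi$ with $\psi\in\Psi$ is of finite length, then $\cT=S^\perp$.} Under this hypothesis, the proof of Lemma \ref{lem:dichotomy} gives $\ol{\Psi}=\Delta=\bR/\bZ$. Hence $\ol{\cU}$ is closed under HN factors, its uncut objects are semistable, and their phases are dense. These sentences replace the first paragraph of the proof. The rest of the proof is unchanged, and this is the form used in Theorem \ref{thm:main}.

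\end{document}
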